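\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newenvironment{proof}{\noindent {\bf Proof }}{\hfill $\bullet$ \vspace{0.25cm}}

\def\Z{{\mathbb Z}}
\def\L{{\mathcal L}}
\def\one{{\mathbf 1}}
\def\Tr{{\rm Tr}}
\def\dist{{\rm dist}}
\def\ve{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\title{Rapidly mixing dissipative preparation of pure states: classical simulation of local observables in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Lindblad dynamics of finite range on a $d$-dimensional lattice. If the dynamics mixes rapidly, a quantum computer can estimate a local observable to accuracy $\ve$ in time polynomial in $1/\ve$, whereas the best classical bound is $\exp (O(\log^d (1/\ve)))$. This gap has been proposed as a source of superpolynomial quantum advantage. We show that it closes when the stationary state is pure. In every dimension, a deterministic classical algorithm then computes local observables, at any time and in the stationary state, with a cost polynomial in $1/\ve$ and independent of the volume. We assume neither frustration-freeness, nor translation invariance, nor proximity to a solvable model. The same conclusion holds for all small perturbations of such a dynamics, and for every dynamics, with pure or mixed stationary state, which satisfies a finite-size criterion. The main tool is a Kalikow-type decomposition of evolved observables whose supports behave like a subcritical branching process.
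\end{abstract}

\section{Introduction}

Engineered dissipation prepares a many-body state as the fixed point of a local quantum Markov semigroup (Verstraete, Wolf and Cirac 2009). The procedure is fastest when the semigroup is rapidly mixing. Cubitt, Lucia, Michalakis and P\'erez-Garc\'{\i}a (2015) proved that local observables then relax at a rate which does not depend on the volume, and that they are stable under local errors.

An observable of such a system is determined to accuracy $\ve$ by a space-time region of diameter $O(\log (1/\ve))$. A quantum device simulates this region in polynomial time. A classical computer which stores its state needs time
\begin{equation}\label{eq:old}
\exp \big( O ( \log^d (1/\ve) ) \big) ,
\end{equation}
which is superpolynomial for $d \geq 2$. Trivedi, Franco Rubio and Cirac (2024) put forward this difference as a quantum advantage in precision that is robust to noise. Kashyap et al.\ (2025) gave complexity-theoretic evidence for an advantage when the inverse mixing rate is part of the input. At a fixed mixing rate, (\ref{eq:old}) is still the best general classical bound we know of; see \v{S}m\'{\i}d, Meister, Berta and Bondesan (2026, Theorem III.3). Polynomial algorithms are available for evolution over a bounded time (Wild and Alhambra 2023) and for sufficiently strong noise (Trivedi and Cirac 2022).

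This leaves the following question. At a fixed mixing rate, is the superpolynomial cost (\ref{eq:old}) necessary? We prove that it is not, for every dynamics of finite range whose stationary state is pure. This is the setting of dissipative state preparation. We also prove it for a class of dynamics with mixed stationary states, which contains all weakly perturbed versions of the former. For arbitrary mixed stationary states we do not settle the question.

Kalikow (1990) wrote a transition probability of infinite range as a mixture of rules of finite range. For interacting systems one can iterate such a decomposition backwards in time and compare the sites which are needed with a branching process. See Fern\'andez, Ferrari and Garcia (2001) for this clan of ancestors method, and Galves and L\"ocherbach (2013) for its use with a space-time Kalikow-type decomposition. We use this scheme with operators in place of probabilities. The essential point is that the weight of a term decays exponentially in the \emph{volume} of its support. Decay in the diameter would only give (\ref{eq:old}) again.

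The results are stated in Section \ref{sec:def}. The decomposition is constructed in Section \ref{sec:dec}, and it is turned into an algorithm in Section \ref{sec:alg}. Section \ref{sec:pure} shows that rapid mixing towards a pure state implies the finite-size criterion.

\section{Local Lindblad dynamics: rapid mixing, loss of memory and classical simulation}\label{sec:def}

Let $\Lambda$ be a box in $\Z^d$ or a discrete torus, with the $\ell^\infty$ distance. We write $B_s(x)$ for the ball of radius $s$ around $x$ in $\Lambda$. Two sites are neighbors if they are at distance one. Each site carries a system of dimension $q$. We work in the Heisenberg picture, with a generator
\begin{equation}\label{eq:gen}
\L = \sum_{x \in \Lambda} \L_x , \qquad \L_x \mbox{ a Lindblad generator acting on } B_r (x), \qquad \| \L_x \|_{cb} \le 1 .
\end{equation}
Here $\| \cdot \|_{cb}$ is the completely bounded norm, and $\| \cdot \|$ will be the operator norm. The maps $P_t = e^{t \L}$ are unital and completely positive, hence contractions. The same is true if some of the terms are omitted.

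Let $E_y$ be the normalized partial trace over the site $y$, followed by the insertion of the identity at $y$. On states, the same map replaces the site $y$ by a maximally mixed one. Put
$$ \Delta_y = {\rm id} - E_y , \qquad \Delta_S = \prod_{y \in S} \Delta_y . $$
An operator $O$ is supported in $A$ if $\Delta_y O = 0$ for all $y \notin A$.

We say that $\L$ is \emph{rapidly mixing}, with constants $K$ and $\gamma > 0$, if there is a state $\omega$ such that
\begin{equation}\label{eq:RM}
\| P_t O - \omega (O) \one \| \le K (1+s)^K e^{- \gamma t} \| O \|
\end{equation}
for all $t \geq 0$ and all $O$ supported in a ball of radius $s$. This is the local rapid mixing of Cubitt et al.\ (2015), who derive it from global rapid mixing of a uniform family. The state $\omega$ is then the unique stationary state.

The computational task is the following. We are given an operator $O$ supported in $A \neq \emptyset$ with $\| O \| \le 1$, a product state $\rho$, a time $t \in [0, \infty]$ and $\ve \in \, ]0, 1/2[$. We must return a number within $\ve$ of $\Tr (\rho \, P_t O)$, where $P_\infty = \lim_{t \to \infty} P_t$. We call $\L$ \emph{simulable with exponent $C$} if this limit exists and a deterministic classical algorithm solves the task with at most
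$$ \big( e^{|A|} / \ve \big)^C $$
arithmetic operations and accesses to the input. The bound depends neither on $\Lambda$ nor on $t$.

\begin{theo}\label{theo:1}[Polynomial simulation for pure stationary states]\\
Given $d, q, r, K, \gamma$, there exist $C < \infty$ and $\delta > 0$ with the following property. Suppose that $\L$ satisfies (\ref{eq:gen}) and (\ref{eq:RM}), and that $\omega$ is pure. Then $\L$ is simulable with exponent $C$. So is every $\L'$ of the form (\ref{eq:gen}) with $\max_x \| \L'_x - \L_x \|_{cb} \le \delta$.
\end{theo}

Theorem \ref{theo:1} follows from a criterion which makes no reference to the stationary state. For a site $u$ and an integer $R$, let
$$ \L^u = \sum_{x \in B_{R+r} (u)} \L_x . $$
This generator contains all terms which touch $B_R(u)$, and it acts on $B_{R+2r}(u)$. Add an ancilla of any finite dimension. An \emph{intervention} is a unital completely positive map acting on the ancilla and on $\Lambda \setminus B_R (u)$. Consider the evolutions
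\begin{equation}\label{eq:int}
\tilde P = e^{s_1 \L^u} \, \Xi_1 \, e^{s_2 \L^u} \cdots \Xi_{n-1} \, e^{s_n \L^u} , \qquad s_i \geq 0, \quad s_1 + \dots + s_n = T ,
\end{equation}
where the $\Xi_i$ are interventions. Writing $\tilde P^*$ for the dual channel, we define
\begin{equation}\label{eq:eta}
\eta (T, R) = \sup \| \tilde P^* ( \rho ) - \tilde P^* ( E_u \rho ) \|_1 .
\end{equation}
The supremum runs over $u$, the ancilla, the evolutions (\ref{eq:int}) and all joint states $\rho$. Thus $\eta$ measures how well one can detect that the site $u$ was erased at time $0$. The observer may act freely outside $B_R(u)$ and may measure everything at time $T$.

\begin{theo}\label{theo:2}[Polynomial simulation under a finite-size criterion]\\
There exists $c_0 = c_0 (d,r) > 0$ with the following property. Suppose that $\L$ satisfies (\ref{eq:gen}) and that, for some integers $2 \le T \le R$,
\begin{equation}\label{eq:crit}
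\eta (T, R) \le c_0 R^{-4d} .
\end{equation}
Then $\L$ is simulable with an exponent depending only on $d, q, r$ and $R$.
\end{theo}

Condition (\ref{eq:crit}) is in the spirit of the constructive criteria of Dobrushin and Shlosman (1987) and of Maes and Shlosman (1991) for classical systems. The proof also gives convergence to equilibrium.

\begin{cor}\label{cor:1}
Under (\ref{eq:crit}) there is a unique stationary state $\omega$. With $a = (4R+8r+1)^{-d} \ln 2$, every $O$ supported in $A$ satisfies
$$ \| P_t O - \omega (O) \one \| \le 2 \, e^{ a ( |A| + 2 - t/T )/2 } \, \| O \| . $$
\end{cor}

The criterion also covers mixed states which need not be close to pure ones.

\begin{ex}\label{ex:1}
Suppose that the following quantum Dobrushin condition holds. For every site $w$, every ancilla and every $O$,
$$ \frac{d^+}{dh} \Big|_{h=0} \Big\| \Delta_w \Big( O + h \sum_{x \in B_r (w)} \L_x O \Big) \Big\| \le \sum_{y \in B_{2r}(w)} c_{wy} \| \Delta_y O \| , $$
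where $c_{wy} \geq 0$ for $y \neq w$, $\sum_{y \neq w} c_{wy} \le K$ and $\sum_y c_{wy} \le - \gamma < 0$. This is an infinitesimal contraction of a Lipschitz constant of the type introduced by De Palma et al.\ (2021).

Choose $\lambda > 0$ with $K (e^{2 r \lambda} - 1) \le \gamma$. Let $\| O \| \le 1$, and let $O_t$ be its evolution under (\ref{eq:int}). For $w \in B_R(u)$, the interventions and the terms which do not touch $w$ commute with $\Delta_w$ and do not increase norms. Hence $a_w (t) = \| \Delta_w O_t \|$ has no upward jumps and satisfies $d^+ a_w / dt \le \sum_y c_{wy} a_y$. Outside $B_R(u)$ we have $a_w \le 2$. The function $2 e^{- \gamma t} + 2 e^{\lambda ( \dist (u,w) - R)}$ is a supersolution of this system. Therefore $\eta (T,T) \le 2 e^{- \gamma T} + 2 e^{- \lambda T}$, and (\ref{eq:crit}) holds for large $T = R$.
\end{ex}

\begin{rem}
By Theorem \ref{theo:1}, the expectation of any local Hamiltonian with bounded terms in a rapidly prepared pure state can be computed to total error $\ve$ in time polynomial in $|\Lambda|$ and $1/\ve$.

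The results have the following limits. The exponent depends on the mixing constants, and we make no attempt to optimize it. Generators with tails of infinite range are not covered, and nothing is claimed about sampling global measurement outcomes. We do not prove that (\ref{eq:RM}) alone is sufficient when $\omega$ is mixed.
\end{rem}

\section{A Kalikow-type decomposition of evolved observables}\label{sec:dec}

Put $b = (2r+1)^d$ and $v = b^2 (2e)^b$. Since $\L_x$ annihilates operators which act trivially on $B_r(x)$, a telescoping sum gives
\begin{equation}\label{eq:basic}
\| \L_x Y \| \le \Big\| Y - \prod_{y \in B_r(x)} E_y \, Y \Big\| \le \sum_{y \in B_r (x)} \| \Delta_y Y \| .
\end{equation}

An \emph{attachment} of $A$ is a set $F \subset \Lambda \setminus A$ such that every connected component of $A \cup F$ meets $A$. We write $\ell_A (S)$ for the least size of an attachment $F$ with $S \subset A \cup F$. In particular $\ell_A ( \{ y \} ) = \dist (y, A)$.

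Fix integers $2 \le T \le R$ and write $\eta = \eta (T,R)$. Call a set \emph{separated} if its points are at mutual distances larger than $2R+4r$. Put
$$ \Gamma (S) = \bigcup_{u \in S} B_{2R+4r} (u) , \qquad g = (4R+8r+1)^d , \qquad a = \frac{\ln 2}{g} . $$

We expand operators in \emph{strings}, that is, tensor products of single-site Weyl operators (Pauli matrices if $q=2$). Fix an order on $\Lambda$. The \emph{net} of a string is obtained by scanning its support in this order, and keeping a site if its distance to every site already kept exceeds $2R+4r$. For a separated set $S$, let $Q_S$ be the linear map which fixes the strings with net $S$ and annihilates the others.

A string has net $S$ exactly when its support contains $S$ and every other site of its support lies within distance $2R+4r$ of an earlier point of $S$. Hence $Q_S = \Delta_S \prod_w E_w$, where $w$ runs over the sites outside $S$ which are not within that distance of an earlier point of $S$. It follows that
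\begin{equation}\label{eq:Q}
\sum_{S \; {\rm separated}} Q_S = {\rm id} , \qquad Q_S Y \mbox{ is supported in } \Gamma (S), \qquad \| Q_S Y \| \le \| \Delta_S Y \| .
\end{equation}
In particular, $Q_\emptyset Y$ is a multiple of $\one$.

\begin{prop}\label{prop:1}
There exists $c_0 (d,r) > 0$ such that (\ref{eq:crit}) implies the following. For every $O$ supported in $A \neq \emptyset$,
\begin{equation}\label{eq:dec}
\sum_{S \; {\rm separated}} e^{ a ( | \Gamma (S) | + \ell_A (S) ) } \, \| Q_S P_T O \| \le e^{ a |A| / 2 } \, \| O \| .
\end{equation}
\end{prop}

\begin{rem}
In the decomposition $P_T O = \sum_S Q_S P_T O$, the set $\Gamma(S)$ plays the role of the ancestors of $A$ after one step. Inequality (\ref{eq:dec}) has the form of a bound on the generating function of a subcritical branching process with $|A|$ initial individuals. The terms are not positive, and we only use their norms.
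\end{rem}

The proof combines two bounds on $\Delta_S P_T O$. The first says that erasures at separated sites are forgotten independently.

\begin{lem}\label{lem:prod}
If $S$ is separated, then $\| \Delta_S P_T O \| \le \eta^{|S|} \| O \|$ for every $O$.
\end{lem}

We use the theory of quantum strategies, also called combs. An $n$-round strategy is a device with a private memory. In each round it receives a system, applies a channel to this system and its memory, and returns a system. A tester supplies the inputs, processes the outputs with a memory of its own, and ends with a state. We need two published facts.
\begin{enumerate}
\item Strategies with given input and output spaces are represented by the positive semidefinite operators in a certain affine space. The result of any interaction is linear in this operator (Gutoski and Watrous 2007; Chiribella, D'Ariano and Perinotti 2009).
\item Let ${\cal S}$ and ${\cal S}'$ be two such strategies. The supremum over testers of the trace norm of the difference of the two final states equals the least $\lambda$ such that $- \lambda {\cal S}^0 \le {\cal S} - {\cal S}' \le \lambda {\cal S}^0$ for some strategy ${\cal S}^0$ (Gutoski 2012; Jen\v{c}ov\'a 2014).
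\end{enumerate}
If this $\lambda$ is positive, the operators ${\cal S}^\pm = {\cal S}^0 \pm ( {\cal S} - {\cal S}' ) / \lambda$ are positive semidefinite and lie in the affine space. They are therefore strategies, and
\begin{equation}\label{eq:comb}
{\cal S} - {\cal S}' = \frac{\lambda}{2} \, ( {\cal S}^+ - {\cal S}^- ) .
\end{equation}
If $\lambda = 0$, then (\ref{eq:comb}) holds trivially.

\medskip
\begin{proof}{\bf of Lemma \ref{lem:prod}}
Write $\L = \sum_{u \in S} \L^u + \L^{\rm rest}$. The generators $\L^u$ act on the disjoint balls $B_{R+2r} (u)$, and $\L^{\rm rest}$ acts outside $\bigcup_{u \in S} B_R (u)$. By Trotter's formula, $P_T$ is the limit of
$$ P^{(n)} = \Big( \prod_{u \in S} e^{T \L^u / n} \; e^{T \L^{\rm rest} / n} \Big)^n . $$
It is enough to prove the bound for each $P^{(n)}$.

For $u \in S$, define an $n$-round strategy ${\cal S}_u$ as follows. In the first round it receives the whole ball $B_{R+2r} (u)$. In every round it applies the channel dual to $e^{T \L^u / n}$. Between rounds it keeps $B_R (u)$ in its memory, returns the shell $B_{R+2r} (u) \setminus B_R (u)$, and receives the shell back. In the last round it returns the whole ball. Let ${\cal S}'_u$ be the same strategy, with $E_u$ applied to the first input.

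A tester for these two strategies is a choice of initial state and interventions in (\ref{eq:int}). Hence (\ref{eq:comb}) holds for ${\cal S}_u - {\cal S}'_u$, with some $\lambda_u \le \eta$.

The dual of $P^{(n)}$ is obtained by running the ${\cal S}_u$ in parallel and applying the channel dual to $e^{T \L^{\rm rest}/n}$ after each round. The dual of $\Delta_S P^{(n)}$ is obtained by replacing each ${\cal S}_u$ by ${\cal S}_u - {\cal S}'_u$. Insert (\ref{eq:comb}) and expand. This gives a linear combination of $2^{|S|}$ channels, with coefficients of modulus at most $(\eta/2)^{|S|}$. The claim follows.
\end{proof}

The second bound uses only locality. For one site it is the Lieb--Robinson bound for Lindblad dynamics (Poulin 2010). Bounds for several sites, for Hamiltonian dynamics, were obtained by McDonough, Yin, Lucas and Zhang (2025).

\begin{lem}\label{lem:LR}
Let $O$ be supported in $A$, with an arbitrary action on an ancilla. Let $O_t$ be its evolution under the sum of any subset of the terms $\L_x$. Then, for $S \neq \emptyset$,
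\begin{equation}\label{eq:LR}
\| \Delta_S O_t \| \le 2^{|S|} e^{ v t |S| - \ell_A (S) } \, \| O \| .
\end{equation}
For $|S| = 1$ the bound remains true if the evolution is interrupted by unital completely positive maps acting on $A$ and the ancilla.
\end{lem}

\begin{proof}
Put $a_S (t) = \| \Delta_S O_t \|$. The terms which do not touch $S$ commute with $\Delta_S$ and generate contractions. There are at most $b |S|$ other terms. For such a term, with $Z = B_r (x)$, we have $\Delta_S \L_x = \Delta_{S \cap Z} \L_x \Delta_{S \setminus Z}$. Duhamel's formula and (\ref{eq:basic}) give
$$ a_S (t) \le a_S (0) + 2^b \int_0^t \sum_{x : B_r(x) \cap S \neq \emptyset} \; \sum_{y \in B_r (x)} a_{ ( S \setminus B_r (x) ) \cup \{ y \} } (s) \, ds . $$

Let $\phi_S (t)$ be the right side of (\ref{eq:LR}). Each set $S' = ( S \setminus B_r (x)) \cup \{ y \}$ in the sum satisfies $|S'| \le |S|$. Moreover $\ell_A (S) \le \ell_A (S') + b$, because $B_r(x)$ is connected and contains $y$. Thus $\phi_{S'} \le e^b \phi_S$. By the choice of $v$, the family $(\phi_S)$ is a supersolution of this finite linear system with nonnegative coefficients. Also $a_S (0) \le \phi_S (0)$, since $a_S (0) = 0$ unless $S \subset A$. Gronwall's lemma gives (\ref{eq:LR}).

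The inequalities for singletons form a closed system. A map acting on $A$ and the ancilla does not increase $a_{\{ y \}}$ for $y \notin A$. For $y \in A$ we always have $a_{\{y\}} \le 2 \| O \| \le \phi_{\{y\}}$. So the comparison can be restarted after each interruption.
\end{proof}

\begin{proof}{\bf of Proposition \ref{prop:1}}
We will take $c_0 \le 1$, so that $\eta \le 1$. Raise the bound of Lemma \ref{lem:prod} to the power $1 - 1/T$, raise that of Lemma \ref{lem:LR} to the power $1/T$, and multiply. For separated $S$ this gives
$$ \| \Delta_S P_T O \| \le w^{|S|} e^{ - \ell_A (S) / T } \| O \| , \qquad w = 2 e^v \sqrt{\eta} . $$
The inequality is also true for $S = \emptyset$. We have $e^{a | \Gamma (S) |} \le 2^{|S|}$ and $a \le 1/(2T)$. By (\ref{eq:Q}), the left side of (\ref{eq:dec}) is therefore at most
\begin{equation}\label{eq:sum}
\| O \| \sum_{S \subset \Lambda} (2w)^{|S|} e^{ - \ell_A (S) / (2T) } .
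\end{equation}

Given $S$, take an attachment $F$ of size $\ell_A (S)$ with $S \subset A \cup F$. Choose a spanning forest of $A \cup F$ in which each tree contains exactly one site of $A$, its root. This forest has $\ell_A (S)$ edges. List the points of $S$ in each tree in the order in which a depth-first traversal first visits them. We obtain, for every site of $A$, a finite sequence of jumps starting from that site. These sequences determine $S$. They contain $|S|$ jumps in all, of total length at most $2 \ell_A (S)$.

Choose $C_1 = C_1 (d) \geq 1$ such that $\sum_{y \in \Z^d} e^{- |y|_\infty / (4T)} \le C_1 T^d$ for all $T \geq 1$. If $8 w C_1 T^d \le a$, the sum in (\ref{eq:sum}) is at most
$$ \Big( \sum_{j \geq 0} ( 2 w C_1 T^d )^j \Big)^{|A|} \le e^{ 4 w C_1 T^d |A| } \le e^{ a |A| / 2 } . $$
Since $T \le R$ and $g \le (8r+5)^d R^d$, the inequality $8 w C_1 T^d \le a$ follows from (\ref{eq:crit}) when $c_0$ is defined by $16 \, e^v C_1 (8r+5)^d \sqrt{c_0} = \ln 2$.
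\end{proof}

\section{The backward expansion and proof of Theorem \ref{theo:2}}\label{sec:alg}

In this section, implicit constants depend only on $d, q, r$ and $R$.

We will use the following encoding. A pair $(F,S)$, with $F$ an attachment of a given set $A$ and $S \subset A \cup F$, can be described by $3^d ( |A| + |F| )$ bits. Explore $A \cup F$ starting from $A$. For each site, record which of its neighbors belong to $A \cup F$, and whether the site belongs to $S$. The end of the description can be recognized while it is read.

The next lemma computes the evolution over a bounded time. It is the analytic continuation argument of Wild and Alhambra (2023).

\begin{lem}\label{lem:short}
Let $0 \le s \le T$, let $Y$ be supported in $A$, and let $0 < \ve_0 < 1/2$. With $(e^{|A|} / \ve_0)^{O(1)}$ operations one can compute an explicit linear combination of strings $\hat Y$ such that $\| \hat Y - P_s Y \| \le \ve_0 \| Y \|$.
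\end{lem}

\begin{proof}
A product $\L_{x_n} \cdots \L_{x_1} Y$ vanishes unless each $B_r (x_{i+1})$ meets $A \cup B_r (x_1) \cup \dots \cup B_r (x_i)$. Hence $\| \L^n Y \| \le \prod_{i < n} b ( |A| + i b ) \, \| Y \|$. For complex $\zeta$ with $|\zeta| \le 1/(2b^2)$, summing the exponential series gives $\| e^{\zeta \L} Y \| \le 2^{|A|} \| Y \|$. The maps $P_t$ are contractions for real $t \geq 0$. So $f (\theta) = e^{\theta s \L} Y$ satisfies the same bound on the set ${\cal U}$ of complex points within distance $1/(2 b^2 R)$ of $[0,1]$.

For every complex neighborhood of $[0,1]$ there are $\beta > 1$ and a polynomial $\varphi$, with $\varphi (0) = 0$ and $\varphi (1) = 1$, which maps the disc $\{ |z| \le \beta \}$ into this neighborhood (Barvinok 2016, Lemma 2.2.3). Fix such a polynomial for ${\cal U}$. Let $\hat Y$ be the value at $z=1$ of the Taylor polynomial of degree $m$ of $f \circ \varphi$. By Cauchy's estimate,
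$$ \| \hat Y - P_s Y \| \le \frac{ 2^{|A|} \beta^{-m} }{ \beta - 1 } \, \| Y \| . $$
Thus $m = O ( |A| + \log (1/\ve_0) )$ suffices.

As $\varphi (0) = 0$, the operator $\hat Y$ is an explicit linear combination of $Y, \L Y, \dots, \L^m Y$. Every string occurring in these operators is supported in $A \cup F$, for an attachment $F$ of size at most $bm$. By the encoding above there are $e^{O(|A|+m)}$ such strings. We compute their coefficients by applying $\L$ repeatedly.
\end{proof}

\begin{proof}{\bf of Theorem \ref{theo:2} and Corollary \ref{cor:1}}
Let $t < \infty$, and write $t = NT + t'$ with $N$ an integer and $0 \le t' < T$. Put $A_0 = A$ and $O_0 = O$. To a sequence of separated sets $(S_1, \dots, S_j)$, which we call a \emph{history}, associate
$$ O_i = Q_{S_i} P_T O_{i-1} , \qquad A_i = \Gamma (S_i) , \qquad \sigma_j = \sum_{i=1}^j \big( |A_i| + \ell_{A_{i-1}} (S_i) \big) . $$
By (\ref{eq:Q}), $O_i$ is supported in $A_i$.

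Fix an integer $M \geq 0$. Starting from the empty history, extend each history in all possible ways until one of the following holds, tested in this order:
\begin{center}
(i) $\sigma_j > M$; \qquad (ii) $j \geq 1$ and $S_j = \emptyset$; \qquad (iii) $j = N$.
\end{center}
Every nonempty $S_i$ adds at least one to $\sigma_j$. So we obtain a finite tree of depth at most $M+1$. By (\ref{eq:Q}),
\begin{equation}\label{eq:tree}
P_t O = \sum_{\rm leaves} P_{t - jT} \, O_j .
\end{equation}

\medskip
$1.$ We first bound the leaves of type (i). Give a history the weight
$$ W = e^{ a ( \sigma_j + |A_j| ) / 2 } \, \| O_j \| . $$
Apply Proposition \ref{prop:1} to $O_{j-1}$. The sum of the weights of the extensions of a history of length $j-1$ is at most
$$ e^{ a \sigma_{j-1} / 2 } \sum_{S_j} e^{ a ( |A_j| + \ell_{A_{j-1}} (S_j) ) } \| O_j \| \le e^{ a ( \sigma_{j-1} + |A_{j-1}| ) / 2 } \| O_{j-1} \| , $$
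which is the weight of that history. The total weight of the leaves is therefore at most $e^{a |A|/2} \| O \|$. In particular,
\begin{equation}\label{eq:tail}
\sum_{\mbox{\scriptsize leaves of type (i)}} \| O_j \| \le e^{ a ( |A| - M ) / 2 } \, \| O \| .
\end{equation}

\medskip
$2.$ We now prove the corollary. For $t \geq (M+1) T$ there are no leaves of type (iii), and the tree does not depend on $t$. At a leaf of type (ii), $O_j$ is a multiple of $\one$ and is fixed by the semigroup. By (\ref{eq:tree}) and (\ref{eq:tail}), for all these $t$ the operator $P_t O$ is within $e^{a(|A|-M)/2} \| O \|$ of one and the same multiple of $\one$.

Since $M$ is arbitrary, $P_t O$ converges to a multiple $\omega (O) \one$. The functional $\omega$ is a state, and it is the only stationary one. Taking $M = N-1$ gives the bound of Corollary \ref{cor:1} for $t \geq T$. For $t < T$ the bound is trivial.

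\medskip
$3.$ It remains to describe the algorithm. Let $\| O \| \le 1$ and take
$$ M = \big\lceil |A| + (2/a) \ln (2/\ve) \big\rceil . $$
By (\ref{eq:tail}), dropping the leaves of type (i) causes an error of at most $\ve/2$. By step 2, this also covers $t = \infty$, for which we use the tree without rule (iii).

Encode each $S_i$ together with a minimal attachment of $A_{i-1}$. A history with $\sigma_j \le M$ is then described by at most
$$ 3^d \sum_{i=1}^j \big( |A_{i-1}| + \ell_{A_{i-1}} (S_i) \big) \le 3^d ( |A| + M ) $$
bits. So there are $e^{O(|A|+M)}$ such histories, and we can list them within the same bound.

Along each of them we compute approximations $\hat O_i$ of $O_i$, starting from $\hat O_0 = O$. Apply Lemma \ref{lem:short} to $\hat O_{i-1}$, with $s = T$, and keep the strings whose net is $S_i$. The result $\hat O_i$ is supported in $A_i$, a set of size at most $M$. Since $\| Q_{S_i} Y \| \le 2^{|A_i|} \| Y \|$, induction gives
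$$ \| O_j \| \le 2^{\sigma_j} , \qquad \| \hat O_j - O_j \| \le 2^{\sigma_j} \big( (1 + \ve_0)^j - 1 \big) . $$

A leaf of type (ii) contributes the scalar $\hat O_j$. At a leaf of type (iii) we apply Lemma \ref{lem:short} once more, with $s = t'$, and evaluate each string in the product state $\rho$. The sum of all the resulting errors is at most
$$ e^{O(|A|+M)} \big( (1+\ve_0)^{M+2} - 1 \big) . $$
This is below $\ve/2$ for a choice of $\ve_0$ with $\log (1/\ve_0) = O(|A| + M)$. The total number of operations is $e^{O(|A|+M)} = (e^{|A|}/\ve)^{O(1)}$.
\end{proof}

\section{Proof of Theorem \ref{theo:1}}\label{sec:pure}

The remaining task is to verify the criterion. The idea is that purity forces the output near $u$ to be recoverable from its surroundings, whatever the observer has done. By locality, these surroundings carry almost no information on the initial state of $u$.

\begin{prop}\label{prop:2}
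Suppose that (\ref{eq:RM}) holds and that $\omega$ is pure. There exist $c > 0$ and $T_0$, depending only on $d,q,r,K,\gamma$, such that
$$ \eta ( T , 2 T^{d+1} ) \le e^{-cT} \quad \mbox{for all integers } T \geq T_0 . $$
\end{prop}

We use Uhlmann's theorem in the following form. Suppose that two states of one system are at distance at most $\theta$ in trace norm, and take a purification of each. After enlarging the second purifying system if necessary, there is an isometry between the purifying systems which maps the first vector to within $\sqrt{\theta}$ of the second. The corresponding pure states are then within $2 \sqrt{\theta}$ in trace norm.

\medskip
\begin{proof}
Call a quantity \emph{small} if it is at most $e^{-cT}$ for $T \geq T_0$, with $c$ and $T_0$ as in the statement. Sums of boundedly many small quantities, and square roots of small quantities, are small. Fix $u$ and put
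$$ R_1 = \lceil (v+1) T \rceil , \qquad R_2 = T^{d+1} , \qquad R = 2 R_2 . $$
Divide $\Lambda$ into the three regions
$$ U = B_{R_1} (u) , \qquad V = B_{R_2} (u) \setminus U , \qquad W = \Lambda \setminus B_{R_2} (u) . $$
An empty region is treated as a one-dimensional system. Subscripts on states denote marginals.

\medskip
$1.$ \emph{The quantity $\| \omega_{UW} - \omega_U \otimes \omega_W \|_1$ is small.} We use the standard derivation of decay of correlations from rapid mixing; compare Kastoryano and Eisert (2013) and Brand\~ao et al.\ (2015).

Put $h = R_2 - R_1$ and $s = h / (4v)$. Obtain $\L^\#$ from $\L$ by omitting the terms which touch both the ball of radius $R_1 + \lfloor h/2 \rfloor$ around $u$ and its complement. There are $O(R_2^d)$ omitted terms, all at distance at least $h/2 - 2r - 1$ from $U \cup W$. For $Z$ supported in $U \cup W$, Duhamel's formula, (\ref{eq:basic}) and Lemma \ref{lem:LR} give
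$$ \| P_s Z - e^{s \L^\#} Z \| \le O ( s R_2^d ) \, e^{ v s - h/2 } \| Z \| = O ( s R_2^d ) \, e^{ - h/4 } \| Z \| . $$

Let $X$ and $Y$ have norm at most one and be supported in $U$ and $W$ respectively. Then $e^{s \L^\#} (XY) = ( e^{s \L^\#} X ) ( e^{s \L^\#} Y )$. Apply the last estimate to $X$, $Y$ and $XY$, and use stationarity of $\omega$. This shows that $\omega (XY)$ differs from $\omega ( P_s X \cdot P_s Y )$ by at most $O(s R_2^d) e^{-h/4}$. By (\ref{eq:RM}) we may replace $P_s X$ by $\omega (X) \one$, with an error of at most $K (1+R_1)^K e^{- \gamma s}$. Since $\omega (P_s Y) = \omega (Y)$, we get
$$ | \omega (XY) - \omega (X) \omega (Y) | \le e^{ - c' T^{d+1} } $$
for some $c' > 0$ and all large $T$.

An operator of norm at most one on $U \cup W$ is a sum of $q^{2|U|}$ such products, as one sees by expanding it in strings on $U$. As $|U| = O(T^d)$, the claim follows.

\medskip
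$2.$ \emph{There is a channel ${\cal R}$ on $U \cup V$, which begins by discarding $U$, such that $\| {\cal R} (\omega) - \omega \|_1$ is small.} This is the decoupling argument of Schumacher and Westmoreland (2002).

Write $\omega = | \psi \rangle \langle \psi |$. The vector $\psi$ purifies $\omega_{UW}$, with purifying system $V$. Let $\phi$ purify $\omega_U$ on $U U'$, and let $\chi$ purify $\omega_W$ on $W W'$. By step 1 and Uhlmann's theorem, there is an isometry $J$ from $V$ to $U' W'$ such that $\| J \psi - \phi \otimes \chi \|$ is small.

Define ${\cal R}$ by the following operations. Discard $U$, apply $J$, and discard $U'$. Then prepare $\phi$ on $UU'$, and apply a channel from $U'W'$ to $V$ which is a left inverse of $J \cdot J^*$. On input $\omega$, the first three operations give $\chi$ up to a small error. The fourth gives $\phi \otimes \chi$, which is close to $J \psi$. The last returns $\psi$ up to a small error.

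\medskip
$3.$ \emph{Let $\tau$ be any state of $\Lambda$ and an ancilla, and put $\theta = \| \tau_{UV} - \omega_{UV} \|_1$. Then}
\begin{equation}\label{eq:rec}
\| {\cal R} (\tau) - \tau \|_1 \le 4 \sqrt{\theta} + \| {\cal R} (\omega) - \omega \|_1 .
\end{equation}
Indeed, $\psi$ purifies $\omega_{UV}$, with purifying system $W$. Purify $\tau$, apply Uhlmann's theorem, and discard the added system. This gives a channel ${\cal N}$, from $W$ to $W$ and the ancilla, with $\| {\cal N} (\omega) - \tau \|_1 \le 2 \sqrt{\theta}$. The channels ${\cal N}$ and ${\cal R}$ act on disjoint systems, so they commute. The triangle inequality gives (\ref{eq:rec}).

\medskip
$4.$ Take an evolution $\tilde P$ as in (\ref{eq:int}) and a joint state $\rho$. Put $\tau = \tilde P^* (\rho)$ and $\tau' = \tilde P^* (E_u \rho)$.

We first show that $\tau_{UV}$ and $\tau'_{UV}$ are at small distance from $\omega_{UV}$. Let $X$ be supported in $U \cup V$, act trivially on the ancilla, and have norm at most one. Let $X^\circ_s$ be its evolution under the terms whose support is contained in $B_R (u)$. Then $X^\circ_s$ is supported in $B_R(u)$, so it is fixed by all interventions. By Duhamel's formula, both $\tilde P X$ and $P_T X$ differ from $X^\circ_T$ by at most
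$$ \int_0^T \sum_{x : B_r (x) \not\subset B_R (u)} \| \L_x X^\circ_s \| \, ds \le O ( T R^d ) \, e^{ vT - (R - R_2) } . $$
Here we used (\ref{eq:basic}), Lemma \ref{lem:LR}, and the fact that only terms touching $B_R(u)$ contribute. This bound is small. By (\ref{eq:RM}), $\| P_T X - \omega (X) \one \|$ is small as well, which proves the assertion. By (\ref{eq:rec}), both $\| {\cal R} (\tau) - \tau \|_1$ and $\| {\cal R} (\tau') - \tau' \|_1$ are small.

Next, let $Y$ have norm at most one and act on $\Lambda \setminus U$ and the ancilla. The interventions also act there. The last part of Lemma \ref{lem:LR} gives
$$ \| \Delta_u \tilde P Y \| \le 2 e^{ vT - R_1 } \le 2 e^{-T} . $$
Hence $\| \Tr_U ( \tau - \tau' ) \|_1 \le 2 e^{-T}$. Since ${\cal R}$ begins by discarding $U$, the same bound holds for $\| {\cal R} (\tau) - {\cal R} (\tau') \|_1$.

We conclude that $\| \tau - \tau' \|_1$ is small. All estimates are uniform in $u$, $\rho$, the ancilla and the interventions.
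\end{proof}

\begin{proof}{\bf of Theorem \ref{theo:1}}
By Proposition \ref{prop:2} we can fix $T \geq 2$ and $R = 2T^{d+1}$, depending only on $d,q,r,K,\gamma$, such that $\eta (T,R) \le c_0 R^{-4d} / 2$.

Replace $\L$ by $\L'$. The generator $\L^u$ has at most $(2R+2r+1)^d$ terms. By Duhamel's formula, each of the two states in (\ref{eq:eta}) changes by at most $\delta T (2R+2r+1)^d$ in trace norm. Choose $\delta$ such that
$$ 2 \delta T (2R+2r+1)^d \le c_0 R^{-4d} / 2 . $$
Then both $\L$ and $\L'$ satisfy (\ref{eq:crit}), and Theorem \ref{theo:2} applies.
\end{proof}

\end{document}
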